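# $E_6$ and the bipartite entanglement of three pairs of qutrits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duff and Ferrara proposed that the Cartan cubic $J_3$, which gives the entropy of five-dimensional $N=8$ black holes, also measures the entanglement of three qutrits, through $C=3^{3/2}|J_3|$. In their system, however, one local phase gate takes $C$ from 0 to 1. We give a system in which $C$ is a genuine entanglement monotone: Alice and Bob hold three qutrits each, and the amplitudes are the second derivatives of $J_3$. U-duality then acts locally, and the 1/2, 1/4 and 1/8-BPS black holes have Schmidt ranks 10, 18 and 27. The optimal probability of distilling a maximally entangled state is exactly $\frac{18}{5}\sin^2(\frac13\arcsin C)$.

We also prove that this realisation is minimal and unique. A linear encoding in a $d\times d$ system that gives every large black hole full Schmidt rank exists if and only if 27 divides $d$. For $d=27$, any encoding that distils at least as well as this one coincides with it up to local unitaries and scale. Algebraically, the Cartan cubic has exactly one linear matrix factorization of minimal size. The entanglement formulae extend to the magic and generic Jordan supergravities.

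## 1. $D=5$ black holes and qutrits

A function earns the name of entanglement measure by not increasing, on average, under local operations and classical communication (LOCC). Such functions are called monotones [1]. The correspondence between black holes and qubits began with a monotone, the 3-tangle [2], and was then extended to the exceptional invariants of maximal supergravity [3, 4, 5]. As far as we know, these have never been shown to be monotones. Here we settle the question for $E_6$.

We first recall the two examples of Duff and Ferrara [3].

### 1.1 $N=2$ black holes and the bipartite entanglement of two qutrits

The nine charges of the complex magic supergravity form a $3\times3$ matrix $a$, and hence a two-qutrit state $a_{AB}|AB\rangle$. The cubic invariant is $\det a$, and a normalised state has $C=3^{3/2}|\det a|$. Three things work well here:

1) The duality group acts by invertible local operations.

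2) Large black holes are exactly the states of full Schmidt rank.

3) The optimal probability $P$ of distilling a maximally entangled state is three times the least eigenvalue of $aa^\dagger$, so that $P\ge\frac49C^2$.

### 1.2 $N=8$ black holes and the bipartite entanglement of three qutrits

Under $E_6\supset SL(3)_A\times SL(3)_B\times SL(3)_C$ the 27 charges become three $3\times3$ matrices $x=(a,b,c)$, with

$$J_3(x)=\det a+\det b+\det c-{\rm tr}(abc).\tag{1.1}$$

(The sign of the last term depends on the orientation chosen for the $\epsilon$ tensors.) The proposal of [3] is the state

$$a_{AB}|AB\rangle+b^B{}_C|BC\rangle+c^{CA}|CA\rangle ,$$

placed inside $(7,7,7)$ by means of $7=3+3'+1$, together with the measure

$$C(x)=3^{3/2}\,|J_3(x)|/|x|^3 .\tag{1.2}$$

Here $|x|^2$ is the sum of the squared moduli of the 27 entries.

The difficulty is that $a,b,c$ transform as $3,1,3'$ under $SL(3)_A$, so they occupy orthogonal subspaces of Alice's Hilbert space. She can therefore multiply $a$ alone by $\omega=e^{2\pi i/3}$. With $\mathbb 1$ the unit matrix, (1.1) gives

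$$C(\mathbb 1,\mathbb 1,\mathbb 1)=0,\qquad C(\omega\mathbb 1,\mathbb 1,\mathbb 1)=1 .\tag{1.3}$$

Thus $C$ is not even invariant under local unitaries. Enlarging the Hilbert spaces does not help, because the same phase gate exists in every linear embedding in which $SU(3)_A$ acts unitarily on Alice alone.

### 1.3 Three qutrits each

Later work developed the finite geometry of (1.1) [6], treated the direct summands of such states as superselection sectors [5], and found fermionic systems for some of the smaller duality groups [7]. In the four-dimensional $STU$ model, Lévay and Szalay interpreted the attractor mechanism as a distillation procedure [8]. None of this removes (1.3).

We shall instead use the Hessian matrix of $J_3$ as a wave function. This matrix is familiar in algebraic geometry. Iliev and Manivel [9], Manivel [10], and Kim and Schreyer [11, 12] showed that it is a matrix factorization of $J_3$, or equivalently that it defines an Ulrich sheaf of rank nine on the Cartan cubic. Kim and Schreyer also obtained rank restrictions on very general cubics from the Riemann–Roch formula.

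What is new here is the operational meaning of $C$ (Theorem 1), the determination of all possible dimensions (Theorem 2), and uniqueness in the smallest dimension (Theorem 3).

## 2. Five-dimensional supergravity

We collect the standard facts that will be needed [13, 14, 15]. Let $G=E_6(\mathbb C)$ act on the complexified charges, and let $K=G\cap U(27)$ be its compact form. Write $x\cdot y=\sum_\mu x_\mu y_\mu$ and $x^\#=\nabla J_3(x)$.

1) The polynomial $J_3$ is irreducible and $G$-invariant. The group $G$ is closed under transposition, and $(gx)^\#=g^{-T}x^\#$. Its centre $\mathbb Z_3$ acts by powers of $\omega$.

2) An element of $K$ and an overall phase bring any $x$ to the form

$$a={\rm diag}(s_1,s_2,s_3),\qquad b=c=0,\qquad s_1\ge s_2\ge s_3\ge0 .\tag{2.1}$$

The *rank* of $x$ is the number of non-zero $s_i$. Rank three means $J_3\neq0$, and rank at most one means $x^\#=0$. Ranks one and two each form a single $G$-orbit. For real charges, ranks one, two and three preserve 1/2, 1/4 and 1/8 of the supersymmetry.

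3) The rank-one charges span $\mathbb C^{27}$, and their projectivisation is the Cayley plane. Every line bundle on it is some $\mathcal O(k)$, whose sections are restrictions of forms of degree $k$. The quadrics vanishing on it are the linear combinations of the components of $x^\#$.

4) The representation $\Lambda^2 27=351$ is irreducible.

Let $e$ be the unit vector along $a_{00}$. Let $W$ be the ten-dimensional space with coordinates $a_{11},a_{12},a_{21},a_{22},b_{0k},c_{k0}$, where $k=0,1,2$. For $y\in W$, (1.1) gives

$$J_3(e+y)=q(y),\qquad y^\#=q(y)\,e,\qquad q=a_{11}a_{22}-a_{12}a_{21}-\sum_kb_{0k}c_{k0}.\tag{2.2}$$

The quadratic form $q$ has rank ten. The translates $gW$ cover the cubic $J_3=0$. The cubic also contains the 17-dimensional space on which these ten coordinates vanish.

In supergravity $x$ is the central charge, obtained from the quantised charges by a moduli-dependent element of $E_{6(6)}$. The entropy $\pi\sqrt{|J_3|}$ is independent of the moduli, while $|x|^2$ is the black hole potential. At the horizon the potential is minimised, so that $s_1=s_2=s_3$ and $C=1$. We call any $x$ with $C=1$ a *horizon charge*.

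## 3. $D=5$ black holes and pairs of qutrits

By an *encoding* we mean an injective linear map $M$ from charges to $d\times d$ matrices. We read $M(x)$ as the unnormalised state $\sum M_{\mu\nu}(x)|\mu\rangle|\nu\rangle$.

We use Vidal's theorem [16]. For a normalised state $\psi$, let $E_l(\psi)$ be the sum of the $l$ smallest eigenvalues of its reduced density matrix. The optimal probability of converting $\psi$ to $\phi$ by LOCC is then

$$\min_l\,E_l(\psi)/E_l(\phi).\tag{3.1}$$

In particular, the optimal probability of obtaining the $d\times d$ maximally entangled state from $M(x)$ is $P_M(x)=d\,p_{\min}$, where $p_{\min}$ is the least such eigenvalue.

### 3.1 $N=8$ black holes and the bipartite entanglement of three pairs of qutrits

A coordinate $x_\mu$ is labelled by three trits: the matrix, the row and the column. Give three qutrits to Alice and three to Bob, and set

$$|\Psi(x)\rangle=\frac1{\sqrt{10}}\sum_{\mu,\nu}H_{\mu\nu}(x)|\mu\rangle|\nu\rangle,\qquad H_{\mu\nu}=\frac{\partial^2J_3}{\partial x_\mu\partial x_\nu}.\tag{3.2}$$

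For any normalised bipartite state $\psi$, let $\Pi(\psi)$ be the optimal probability of converting it by LOCC into the state (3.2) of a unit horizon charge. The choice of horizon charge will not matter.

**Theorem 1.** *The map $\Psi$ is an isometry, and $\Psi(gx)=(g^{-T}\otimes g^{-T})\Psi(x)$ for $g\in G$. Charges of rank one, two and three have Schmidt rank 10, 18 and 27. For $|x|=1$, write $C(x)=\sin3\theta$ with $0\le\theta\le\pi/6$. Then*

$$P_H(x)=\tfrac{18}5\sin^2\theta,\qquad \Pi(\Psi(x))=4\sin^2\theta .\tag{3.3}$$

*Moreover*

$$E=\tfrac12\sqrt\Pi\,(3-\Pi)\tag{3.4}$$

*is an entanglement monotone on all bipartite pure states, and $E(\Psi(x))=C(x)$.*

*Proof.* The cubic (1.1) has 45 monomials, with coefficients $\pm1$. Each coordinate occurs in five of them, and two coordinates share at most one. Each $x_\mu$ therefore fills ten entries of $H$, and no entry contains two coordinates. This proves that $\Psi$ is an isometry.

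Differentiating $J_3(gx)=J_3(x)$ twice gives $H(gx)=g^{-T}H(x)g^{-1}$. In particular $K$ acts by local unitaries, and we may assume (2.1).

The Hessian is then block diagonal. The pairs $(a_{ij},a_{ji})$ with $i\ne j$, and the pairs $(b_{ik},c_{ki})$, give twelve $2\times2$ blocks. Together these have singular values $s_1,s_2,s_3$, each eight times. The diagonal of $a$ gives

$$\Delta=\begin{pmatrix}0&s_3&s_2\\ s_3&0&s_1\\ s_2&s_1&0\end{pmatrix}.\tag{3.5}$$

The Schmidt ranks are therefore $8+2$, $16+2$ and $24+3$. We also read off $\det H=2J_3^9$.

For $|x|=1$ the characteristic polynomial of $\Delta$ is $\lambda^3-\lambda-2|J_3|$. It depends on the charges only through $C$. Its roots, in decreasing order, are

$$\tfrac2{\sqrt3}\sin(\tfrac\pi3+\theta),\qquad-\tfrac2{\sqrt3}\sin\theta,\qquad-\tfrac2{\sqrt3}\sin(\tfrac\pi3-\theta).$$

The principal $2\times2$ submatrices of $\Delta$ have eigenvalues $\pm s_i$. By interlacing, the middle root lies in $[-s_3,s_3]$ and the first root is at least $s_1$. The extreme eigenvalues of the reduced density matrix are thus

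$$p_{\min}=\tfrac2{15}\sin^2\theta,\qquad p_{\max}=\tfrac2{15}\sin^2(\tfrac\pi3+\theta).\tag{3.6}$$

This gives $P_H$.

A horizon state has one eigenvalue $4/30$ and twenty-six eigenvalues $1/30$. With this target, the ratio in (3.1) is at least $30p_{\min}$ for $l\le26$, with equality at $l=1$. For $l=27$ it equals 1. Since $30p_{\min}\le1$, we obtain $\Pi=30p_{\min}=4\sin^2\theta$. The identity $\sin3\theta=\sin\theta\,(3-4\sin^2\theta)$ now gives $E=C$.

Finally, suppose an LOCC protocol turns $\psi$ into $\psi_k$ with probability $r_k$. Following it by optimal conversions is one way of reaching the horizon state, so $\sum r_k\Pi(\psi_k)\le\Pi(\psi)$. The function $\frac12\sqrt u\,(3-u)$ is increasing and concave on $[0,1]$. Hence $\sum r_kE(\psi_k)\le E(\psi)$. ∎

Note that:

1) The measure (1.2) survives with its original power and normalisation. It extends to mixed states by the convex roof [1].

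2) Gour's $G$-concurrence [17] of $\Psi(x)$ is $\frac9{10}\,2^{2/27}C^{2/3}$, so it too depends only on $C$.

3) Deterministic LOCC conversions between the states (3.2) conserve $C$. Indeed, by Nielsen's theorem [18] they can neither raise $p_{\min}$ nor lower $p_{\max}$, and both quantities in (3.6) increase strictly with $\theta$.

4) Changing the moduli acts on $\Psi$ by local filters. The probability $P_H$ attains its maximum, $9/10$, exactly at the attractor. This is a five-dimensional counterpart of [8], with optimal probabilities.

### 3.2 The smallest system

Could a smaller bipartite system serve? We ask only for property 2) of section 1.1, and assume no covariance.

**Theorem 2.** *A $d\times d$ encoding with $\det M(x)\ne0$ whenever $J_3(x)\neq0$ exists if and only if $27$ divides $d$.*

The hypothesis says that $\det M$ is a non-zero multiple of a power of $J_3$. It holds automatically if $P_M$, or the $G$-concurrence, is a function of $C$ that is not identically zero. For then $\det M=0$ is a $K$-invariant, hence $G$-invariant, conical hypersurface, and the cubic is the only one.

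The proof uses K-theory, as in the classical work on linear spaces of invertible real matrices [19].

*Proof.* Direct sums of copies of $H$ give every multiple of 27.

Conversely, fix $x_0$ with $J_3(x_0)=1$, and put $f(g)=M(gx_0)$. This is an algebraic map $G\to GL(d)$ with $f(\omega g)=\omega f(g)$. Let $L$ be the line bundle on $G/\mathbb Z_3$ whose sections are the functions with this transformation law. The columns of $f$ trivialise $L^{\oplus d}$, so

$$d\,(1-L)=0\quad\text{in }K_0(G/\mathbb Z_3).\tag{3.7}$$

This Grothendieck ring is known [20]:

$$K_0(G/\mathbb Z_3)=\mathbb Z[L]\big/\big(L^3-1,\ 27(1-L)\big).\tag{3.8}$$

We recall why. Let $T$ be a maximal torus. Then $K_0(G/T)$ is the group ring of the weight lattice, modulo the relations ${\rm ch}\,V=\dim V$ for the fundamental representations $V$. The map $G/\mathbb Z_3\to G/T$ is a torus bundle, built from the line bundles of the six simple roots with their zero sections removed. By the localisation sequence, its effect on $K_0$ is to set these six line bundles equal to 1. What remains is $\mathbb Z[L]/(L^3-1)$ with the relations imposed by the $V$. The $78$ and $2925$ have trivial central character and impose nothing. The others impose $27(1-L^{\pm1})=0$ and $351(1-L^{\pm1})=0$. Since $351=13\cdot27$, this is (3.8).

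The ideal generated by $1-L$ in $\mathbb Z[L]/(L^3-1)$ is a free abelian group with basis $1-L$ and $L-L^2$. Thus $1-L$ has order exactly 27 in (3.8), and (3.7) implies that 27 divides $d$. ∎

In particular, the ranks of Ulrich sheaves on the Cartan cubic are exactly the positive multiples of nine. The theorem also covers determinantal representations whose cokernel is not annihilated by $J_3$.

### 3.3 Uniqueness

Since $\sin\theta\ge C/3$, (3.3) gives $P_H\ge\frac25C^2$. This is the analogue of property 3) of section 1.1. A bound of this form already determines the encoding.

**Theorem 3.** *Let $M$ be a $27\times27$ encoding.*

*(a) If $P_M\ge\epsilon\,C^2$ for all $x\neq0$ and some $\epsilon>0$, then $M(x)=F\,H(x)\,F'$ with $F,F'$ constant and invertible.*

*(b) If also $P_M\ge9/10$ at every horizon charge, then $F$ and $F'$ are multiples of unitary matrices.*

*Hence $P_M\ge P_H$ for all charges only if $M$ equals $H$ up to local unitaries and scale.*

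*Proof of (a).* The hypothesis gives $\det M={\rm const}\cdot J_3^9$, with non-zero constant. Since $M$ is injective, it also bounds the least singular value of $M(x)$ below by a constant times $|J_3|/|x|^2$. So $Q=J_3M^{-1}$ is bounded by a constant times $|x|^2$, and extends holomorphically across the cubic. Being homogeneous, $Q$ is a matrix of quadratic forms, and

$$M(x)Q(x)=Q(x)M(x)=J_3(x)\,\mathbb 1 .\tag{3.9}$$

Only (3.9) will be used from now on.

**Step 1: local forms.** We use the standard splitting of a matrix factorization [21]. Suppose $MQ=QM=f\mathbb 1$ near a point where $f=0$. Any entry of $M$ or $Q$ that is non-zero at the point can be isolated by holomorphic row and column operations. Repeating this gives

$$M\sim{\rm diag}(\mathbb 1,\ f\mathbb 1_r,\ M'),\qquad Q\sim{\rm diag}(f\mathbb 1,\ \mathbb 1_r,\ Q').\tag{3.10}$$

Here $r$ is the rank of $Q$ at the point, and the $m\times m$ blocks $M',Q'$ vanish there.

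At a charge of rank two, $J_3$ has non-zero gradient, whereas $M'Q'$ vanishes to second order. Hence $m=0$, and the determinant gives $r=9$.

At a charge $p=ge$ of rank one, take any $D$ in the Lie algebra of $G$ and substitute

$$x(y,z)=\exp(zD)\,g\,(e+y),\qquad y\in W,\ z\in\mathbb C .$$

By (2.2), $f=q(y)$. Split as in (3.10) at $(y,z)=(0,0)$. At $z=0$, the parts $\gamma(y),\tilde\gamma(y)$ of $M',Q'$ linear in $y$ satisfy $\gamma\tilde\gamma=\tilde\gamma\gamma=q\mathbb 1$. So

$$\Gamma(y)=\begin{pmatrix}0&\gamma(y)\\ \tilde\gamma(y)&0\end{pmatrix}$$

represents the ten-dimensional Clifford algebra, which is the algebra of $32\times32$ matrices. It follows that 16 divides $m$. Comparing orders of vanishing in $\det M\propto q^9$ gives $2r+m=18$. Therefore

$$(r,m)=(9,0)\quad\text{or}\quad(1,16).\tag{3.11}$$

**Step 2: the second case occurs somewhere.** Suppose not. Then at every non-zero point of the cubic, $M$ has rank 18 and $Q$ has rank 9. So $\ker M={\rm im}\,Q$ and $\ker Q={\rm im}\,M$ there.

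Restrict to the $\mathbb P^{16}$ inside the cubic described in section 2. The cokernel $\mathcal E$ of $M:\mathcal O(-1)^{27}\to\mathcal O^{27}$ is a vector bundle, and $Q$ identifies the kernel with $\mathcal E(-3)$. With $h=[\mathcal O(-1)]$, this gives

$$27(1-h)=(1-h^3)[\mathcal E]\quad\text{in}\quad K_0(\mathbb P^{16})=\mathbb Z[h]/(1-h)^{17}.$$

Setting $h=\omega$, we find that $(1-\omega)^{17}$ divides $27(1-\omega)$ in $\mathbb Z[\omega]$. Their norms are $3^{17}$ and $3^7$, a contradiction.

**Step 3: the second case occurs at every rank-one charge.** Let $(r,m)=(1,16)$ at $p$, so that $\Gamma$ is irreducible. Suppose that $M'(0,z)$ and $Q'(0,z)$ are not both identically zero. Let $z^k(\phi,\tilde\phi)$ be the lowest non-zero term of this pair.

The terms of $M'Q'=Q'M'=q\mathbb 1$ that are linear in $y$ and of order $z^k$ give

$$\phi\tilde\gamma+\gamma\tilde\phi=0,\qquad\tilde\phi\gamma+\tilde\gamma\phi=0 .$$

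Thus $\begin{pmatrix}0&\phi\\ \tilde\phi&0\end{pmatrix}$ anticommutes with every $\Gamma(y)$. By Schur's lemma it is a multiple of ${\rm diag}(\mathbb 1,-\mathbb 1)$, so it is zero. This is a contradiction.

Hence $Q(\exp(zD)p)$ has rank one for small $z$, and by analyticity its $2\times2$ minors vanish for all $z$. Since $D$ is arbitrary, the minors vanish on a neighbourhood of $p$ in its orbit, and so on the whole orbit. By (3.11), $Q$ has rank exactly one at every rank-one charge.

**Step 4: the shape of $Q$.** On the Cayley plane the image of $Q$ is now a line bundle. By fact 3) of section 2, $Q(p)=u(p)v(p)^T$, where $u,v$ are nowhere vanishing vectors of forms whose degrees add up to two. Equation (3.9) gives $M(p)u(p)=0$ and $v(p)^TM(p)=0$.

A constant $u$ or $v$ would be a null vector of every $M(x)$, because the $p$ span. So $u=Up$ and $v=Vp$ for non-zero $27\times27$ matrices $U,V$. Applying fact 3) again, we have for all $x$

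$$Q(x)=(Ux)(Vx)^T+R(x^\#),\qquad M(x)Ux=L_1x^\#,\qquad M(x)^TVx=L_2x^\#,\tag{3.12}$$

with $R,L_1,L_2$ linear. Neither $L_1$ nor $L_2$ is zero, since $M(x)$ is generically invertible.

**Step 5: recovering the Hessian.** Put $\xi=g^{-T}e$. For $g$ in a dense open subset of $G$, both $L_1\xi$ and $L_2\xi$ are non-zero. Fix such a $g$ and let $x$ range over $gW$. There $x^\#=q\,\xi$, where $q$ now denotes the transported form of rank ten.

Abbreviate $u=Ux$, $v=Vx$ and $R=R(\xi)$, so that $Q=uv^T+qR$. Since $J_3=0$ on $gW$, equations (3.9) and (3.12) give

$$RM(x)=-u\,(L_2\xi)^T,\qquad M(x)R=-(L_1\xi)\,v^T .$$

Therefore

$$u\text{ lies in the column space of }R,\qquad v^T\text{ lies in the row space of }R.\tag{3.13}$$

Now differentiate $MQ=J_3\mathbb 1$ in an arbitrary direction $w\in\mathbb C^{27}$, and multiply on the left by $Q(x)$. With $Y=M(w)$ and $\kappa=w\cdot\xi$, the result on $gW$ is

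$$(uv^T+qR)\,Y\,(uv^T+qR)=\kappa\,q\,(uv^T+qR).$$

The matrix $uv^T$ is non-zero at the non-zero null vectors of $q$, and $q$ is irreducible. Reducing modulo $q$ therefore shows that $v^TYu=\nu q$ for a constant $\nu$. Dividing by $q$, we obtain

$$(\nu-\kappa)uv^T+uv^TYR+RYuv^T=q\,(\kappa R-RYR).\tag{3.14}$$

Each entry on the left is a sum of two products of linear forms, so it is a quadratic form of rank at most four. Each entry on the right is a constant multiple of a form of rank ten. Both sides must vanish, and so $RYR=\kappa R$.

By (3.13) it follows that $RYu=\kappa u$ and $v^TYR=\kappa v^T$. The vanishing of the left side of (3.14) then gives $\nu=-\kappa$. If $\kappa=0$, then $RYR=0$, and (3.13) shows that $V^TYU$ vanishes as a bilinear form on $gW$. For $x,x'\in gW$ we have thus proved

$$x^TV^TM(w)U\,x=-\,w\cdot x^\#,\tag{3.15}$$

$$x'^{\,T}V^TM(w)U\,x=0\quad\text{whenever } w\cdot\xi=0 .\tag{3.16}$$

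By continuity these hold for every $g\in G$.

The spaces $gW$ cover the cubic, and no non-zero quadric vanishes on the cubic. So (3.15) holds for all $x$. Since $x^TH(w)x=2\,w\cdot x^\#$, this means

$$V^TM(w)U=-\tfrac12H(w)+\Omega(w),$$

with $\Omega(w)$ antisymmetric. By (3.16), for $x,x'\in gW$ the linear form $w\mapsto x'^{\,T}\Omega(w)x$ is a multiple of $w\cdot\xi$.

A signed permutation in $SL(3)_B$ takes $e$ to the unit vector $e'$ along $a_{01}$. It takes $W$ to the space $W'$ with coordinates $a_{10},a_{12},a_{20},a_{22},b_{1k},c_{k0}$. The intersection $W\cap W'$ has dimension five.

For $x,x'\in g(W\cap W')$, the linear form above is a multiple of both $w\cdot g^{-T}e$ and $w\cdot g^{-T}e'$, so it is zero. The bivectors $x\wedge x'$ obtained in this way span a non-zero invariant subspace of $\Lambda^227$. By irreducibility this is the whole space, and $\Omega=0$.

We conclude that $V^TM(w)U=-\frac12H(w)$. Since $H$ is generically invertible, so are $U$ and $V$. This proves (a). ∎

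*Proof of (b).* Put $\alpha=F^\dagger F$ and $\beta=(F'F'^\dagger)^{-1}$, and rescale $F,F'$ so that both have trace one. Let $x$ run over the $K$-orbit of the charge (2.1) with all $s_i=1/\sqrt3$.

By (3.5) and covariance, $\hat H=\sqrt3\,H(x)$ sends $x$ to $2\bar x$, and maps $x^\perp$ isometrically onto $\bar x^\perp$. The squared singular values of $F\hat HF'$ are the stationary values of

$$\frac{w^\dagger\hat H^\dagger\alpha\hat Hw}{w^\dagger\beta w}.\tag{3.17}$$

Let $\sigma$ be the least of them and $\sigma'$ the greatest. The condition $P_M\ge9/10$ says that their sum is at most $30\sigma$. Hence $\sigma'\le4\sigma$.

Write $\alpha_x=\bar x^\dagger\alpha\bar x$ and $\beta_x=x^\dagger\beta x$. Taking $w=x$ gives $4\alpha_x\le\sigma'\beta_x$. Summing over an orthonormal basis of $x^\perp$ gives $1-\alpha_x\ge\sigma(1-\beta_x)$. So

$$\frac{\alpha_x}{\beta_x}\le\sigma\le\frac{1-\alpha_x}{1-\beta_x},$$

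and hence $\alpha_x\le\beta_x$. By Schur's lemma both quantities have average $1/27$ over $K$. They are therefore equal everywhere, and all the inequalities above are equalities.

Thus $w=x$ attains the maximum 4 of (3.17), and every non-zero $w\in x^\perp$ attains the minimum 1. Stationary vectors with different values are orthogonal for both Hermitian forms in (3.17). It follows that $x$ is an eigenvector of $\beta$ and $\bar x$ is an eigenvector of $\alpha$. The orbit is connected and spans $\mathbb C^{27}$, so $\alpha$ and $\beta$ are scalar. ∎

Steps 1 to 5 show that every $27\times27$ matrix factorization of $J_3$ with linear first factor is equivalent to the Hessian. In other words, the rank-nine Ulrich sheaf of [9, 10, 11] is the only one on the Cartan cubic.

### 3.4 Magic and generic Jordan supergravities in $D=5$

The proof of Theorem 1 rests on the block (3.5), and so applies to other theories.

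1) The real, complex, quaternionic and octonionic magic supergravities [22] have $3n+3$ charges, with $n=1,2,4,8$. Take orthonormal coordinates for the trace form of the Jordan algebra. In the normal form, the Hessian of the cubic norm is $\Delta$ together with $n$ copies of each $-s_i$.

2) The generic Jordan $N=2$ theories and the $N=4$ theories have $J_3=\frac12t\,(y\cdot y)$, with $y\in\mathbb C^m$. Choose Hermitian gamma matrices of size $2n$, with $n\ge m-2$, and use the encoding

$$H\ \oplus\ \tfrac1{\sqrt2}\,\gamma\cdot y\ \oplus\ t\,\mathbb 1_{n-m+2}.$$

Rotations and phases bring the charges to $t=s_1$ and $y=s_2f+s_3\bar f$, where $f=(1,i,0,\dots,0)/\sqrt2$. The first summand is then $\Delta\oplus s_1\mathbb 1_{m-2}$. The second has singular values $s_2$ and $s_3$, each $n$ times.

In both families the singular values are those of $\Delta$ together with $n$ copies of each $s_i$, and their squares add up to $(n+2)|x|^2$. The argument of section 3.1 gives

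$$P=\frac{4(n+1)}{n+2}\,\sin^2\theta,\qquad\Pi=4\sin^2\theta,\qquad C=\tfrac12\sqrt\Pi\,(3-\Pi).\tag{3.18}$$

So $C$ is the restriction of an entanglement monotone in all these theories.

The real, complex and quaternionic cases also have their defining matrices, of sizes 3, 3 and 6. In those encodings the horizon states are maximally entangled. No isometric encoding of the 27 charges, in any dimension, has this property.

To see this, suppose $M$ were one. Identify the charges with the complexified algebra of Hermitian $3\times3$ octonionic matrices, and normalise so that $M(1)=\mathbb 1$. For real $y$ and $\tau$, the charge $\exp(i\tau y)$ is a horizon charge, so $M(\exp(i\tau y))$ is unitary. The first order in $\tau$ shows that $M(y)$ is Hermitian, and the second gives $M(y^2)=M(y)^2$. This would be a matrix representation of the exceptional Jordan algebra, contrary to Albert's theorem [23].

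## 4. Conclusions

The Cartan invariant is not an entanglement measure for the three qutrits of [3], nor for any enlargement in which each $SU(3)$ belongs to a separate party. It is one for three pairs of qutrits shared between two parties. There $E_6$ acts locally and the Schmidt rank records the preserved supersymmetry. The quantity $3^{3/2}|J_3|$ fixes, and is fixed by, the optimal probability of reaching the horizon state. No smaller $d\times d$ system gives all large black holes full Schmidt rank, and no other encoding of the same size distils as well for all charges.

Our minimality and uniqueness statements concern linear encodings with equal local dimensions. These are the only bipartite systems with a non-constant polynomial invariant of the local special linear groups. We have not decided whether $\det M=J_3^9$ alone, without (3.9), forces the Hessian. Nor have we decided whether dimensions $54,81,\dots$ allow a uniform horizon probability strictly between $9/10$ and 1. The corresponding questions for the $E_7$ quartic in four dimensions are not treated here.

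The correspondence remains a mathematical one, and we propose no dynamical link between its two sides.
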